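\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\ba{{\mathbf a}}
\def\bx{{\mathbf x}}
\def\by{{\mathbf y}}
\def\balp{{\boldsymbol\alpha}}
\def\bbet{{\boldsymbol\beta}}
\def\bgam{{\boldsymbol\gamma}}
\def\blam{{\boldsymbol\lambda}}
\def\bxi{{\boldsymbol\xi}}
\def\bPhi{{\boldsymbol\Phi}}
\def\calB{{\mathcal B}}
\def\calC{{\mathcal C}}
\def\frJ{{\mathfrak J}}
\def\frM{{\mathfrak M}}
\def\frm{{\mathfrak m}}
\def\frS{{\mathfrak S}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{{\,{\rm d}}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\vol}{vol}

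\begin{document}
\title[A short route to optimal mean value estimates]{A short route to optimal mean value estimates for diagonal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11L15, 11D45, 11L07, 11P55}
\keywords{Exponential sums, Hardy--Littlewood method}

\begin{abstract}
Brandes and Wooley established the expected asymptotic formula for systems of $v$ cubic and $u\ge 3v$ quadratic diagonal equations in general position, in at least $6v+4u+1$ variables. We give a short proof, which applies whenever $2u\ge 3v$ and also yields their mean value estimates and asymptotic formul{\ae} in higher degree. It rests on an inequality for a single Weyl sum with fixed leading coefficient. The only substantial results quoted are Vinogradov's mean value theorem and a qualitative form of Weyl's inequality.
\end{abstract}
\maketitle

\section{Introduction}\label{S1}
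The main conjecture in Vinogradov's mean value theorem, proved by Wooley \cite{Woo2016,Woo2019} and by Bourgain, Demeter and Guth \cite{BDG2016}, gives an essentially sharp count for a diagonal system with one equation of each degree $1,\ldots,k$. If the linear equation is removed, the translation invariance behind those proofs is lost. Brandes and Wooley \cite{BW} showed that sharp estimates can still be reached when the equations of lower degree are repeated often enough. Our purpose is to give a short proof of their results.

The principal example is the system
\begin{equation}\label{1.1}
\sum_{j=1}^s c_{i,j}^{(3)}x_j^3=0\quad(1\le i\le v),\qquad
\sum_{j=1}^s c_{i,j}^{(2)}x_j^2=0\quad(1\le i\le u),
\end{equation}
with integer coefficients, where $u\ge1$ and $v\ge0$. Write $N(X)$ for the number of its solutions in integers $|x_j|\le X$. An $r\times s$ matrix with $r\le s$ is called \emph{highly non-singular} when none of its $r\times r$ minors vanishes.

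\begin{theorem}\label{T1.1}
Let $2u\ge 3v$ and $s\ge 6v+4u+1$, and let both coefficient matrices in \eqref{1.1} be highly non-singular. Then, for some $\calC\ge0$ and $\delta>0$,
\[
N(X)=\calC X^{s-3v-2u}+O(X^{s-3v-2u-\delta}).
\]
The constant $\calC$ is positive provided that \eqref{1.1} has a non-singular solution over $\R$ and over every $\Q_p$.
\end{theorem}

For $u\ge 3v$ this is \cite[Theorem 1.1]{BW}. The condition on $s$ says that the number of variables exceeds twice the total degree, which is the convexity barrier of the circle method. That barrier had been reached by Cook \cite{Coo1971} for two quadratic equations, and by Wooley \cite{Woo2015} for $u=v=1$. For general $u\ge v$, Brandes and Parsell \cite[Theorem 1.4]{BP2017} needed $\lfloor 20v/3\rfloor+4u+1$ variables.

To state the results in higher degree, consider highly non-singular integer matrices $C^{(l)}=(c_{i,j}^{(l)})$ of size $r_l\times s$ for $2\le l\le k$. Let $\bPhi(\bx)$ be the vector of the forms
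\[
c_{i,1}^{(l)}x_1^l+\ldots+c_{i,s}^{(l)}x_s^l\qquad(1\le i\le r_l,\ 2\le l\le k).
\]
There are $r=r_2+\ldots+r_k$ forms, of total degree $K=2r_2+\ldots+kr_k$. Let $N(X)$ and $I(X)$ count the solutions of $\bPhi(\bx)=\mathbf 0$ and of $\bPhi(\bx)=\bPhi(\by)$ respectively, in integers of modulus at most $X$. The optimal bound for the second quantity is
\begin{equation}\label{1.2}
I(X)\ll X^\eps(X^s+X^{2s-K}).
\end{equation}

As in \cite{BW}, the general theorems involve an auxiliary system. Put $\sigma_l=\frac12l(l+1)$, and for $0\le m\le\sigma_l$ let $M_{l,m}(X)$ be the number of solutions of
\begin{equation}\label{1.3}
\sum_{i=1}^{\sigma_l-m}(x_i^j-y_i^j)+j\sum_{i=1}^m h_iz_i^{j-1}=0\qquad(1\le j\le l)
\end{equation}
in integers of modulus at most $X$. In this notation, Vinogradov's mean value theorem \cite{BDG2016,Woo2016,Woo2019} states that
\begin{equation}\label{1.4}
M_{l,0}(X)\ll X^{\sigma_l+\eps}.
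\end{equation}
We call a triple of integers $(k,v,u)$, with $k\ge3$, $v\ge0$ and $u\ge1$, \emph{admissible} if for some integer $m$ with $2\le m\le\sigma_{k-1}$ one has
\begin{equation}\label{1.5}
v\le(1-1/m)u\qquad\text{and}\qquad M_{k-1,m}(X)\ll X^{\sigma_{k-1}+\eps}.
\end{equation}
For $m=2$ these are exactly the condition $u\ge2v$ and the hypothesis (1.6) of \cite{BW}.

\begin{theorem}\label{T1.2}
Let $(k,v,u)$ be admissible, and take $r_2=\ldots=r_{k-1}=u$ and $r_k=v$. Then \eqref{1.2} holds for all $s\ge u$.
\end{theorem}

This contains \cite[Theorem 1.2]{BW}, where it is also required that $u\mid kv$. We need that condition only when several systems are superposed.

\begin{theorem}\label{T1.3}
Let $(k_j,v_j,u_j)$ be admissible triples with $u_j\mid k_jv_j$ for $1\le j\le n$, where $k=k_1>\ldots>k_n\ge3$. Let $u_0\ge0$ be an integer, and take
\[
r_2=u_0+u_1+\ldots+u_n,\qquad r_l=\sum_{k_j>l}u_j+\sum_{k_j=l}v_j\quad(3\le l\le k).
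\]
Then \eqref{1.2} holds for all $s\ge r_2$.
\end{theorem}

The cubic case is unconditional. When $l=2$ and $m=3$, the system \eqref{1.3} reads $\sum h_i=\sum h_iz_i=0$. The substitution $x_i=z_i+h_i$, $y_i=z_i-h_i$ therefore gives $M_{2,3}(X)\le M_{2,0}(2X)\ll X^{3+\eps}$, so that
\begin{equation}\label{1.6}
(3,v,u)\ \text{is admissible whenever}\ 2u\ge3v.
\end{equation}

\begin{corollary}\label{C1.4}
For the forms in \eqref{1.1}, with highly non-singular coefficient matrices and $s\ge u\ge 3v/2$, one has $I(X)\ll X^\eps(X^s+X^{2s-3v-2u})$.
\end{corollary}

The corresponding asymptotic formula is as follows.

\begin{theorem}\label{T1.5}
In the situation of Theorem \ref{T1.2} or Theorem \ref{T1.3}, let $s\ge2K+1$. Then $N(X)=\calC X^{s-K}+O(X^{s-K-\delta})$ for some $\calC\ge0$ and $\delta>0$. If $\bPhi$ has a non-singular zero over $\R$ and over every $\Q_p$, then $\calC>0$.
\end{theorem}

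By \eqref{1.6}, Theorem \ref{T1.1} is a special case. Each of the five statements above contains the one with the same number in \cite{BW}. We do not pursue the variants in \cite[Theorems 3.3 and 4.1]{BW}, which allow other numbers of variables in \eqref{1.3}.

Wooley \cite{Woo2026a} has recently proved \eqref{1.2} when $r_2=\ldots=r_k=1$. By superposition this covers all systems with $r_2\ge\ldots\ge r_k$ unconditionally, so we claim novelty only for the proof. His argument needs, in addition to \eqref{1.4}, a two-dimensional analogue of it, obtained by efficient congruencing over $\Z[t]/(t^2)$ \cite{Woo2026b} or from the decoupling theorem of Guo and Zorin-Kranich \cite{GZK2020}. No such result is used here.

Like all of this work, our proof restores the linear term and averages over translations, an idea of Wooley \cite{Woo2012b,Woo2015} developed in \cite{BW2017}. In \cite{BW} the translations act on the solutions of the whole system, which must first be arranged in blocks and row reduced. We instead complete a single Weyl sum, and let the variable of completion serve as the missing linear coefficient. The resulting inequality holds for real exponents and for each fixed leading coefficient. Theorem \ref{T1.2} then follows by H\"older's inequality, with no manipulation of the equations.

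The second simplification concerns the major arcs. We obtain the convergence of the singular series and the singular integral together, by comparing major arcs of two sizes. The few lines of Lemma \ref{L5.1} replace \S5 and most of \S6 of \cite{BW}, and require no bounds for complete exponential sums or oscillatory integrals.

\medskip
\noindent\textbf{Notation.}
The real number $X$ is large, and statements involving $\eps$ are asserted for every $\eps>0$. Implicit constants may depend on $\eps$, on the system and on fixed exponents. We write $e(x)=e^{2\pi ix}$, use $\|x\|$ for the distance from $x$ to $\Z$, and use $|\bx|$ for the maximum norm. The sign $\oint$ indicates that each variable of integration runs over $\R/\Z$.

\section{Two preparatory inequalities}\label{S2}
For $\bgam=(\gamma^{(2)},\ldots,\gamma^{(k)})$ put
\[
g(\bgam)=\sum_{|x|\le X}e(\gamma^{(2)}x^2+\ldots+\gamma^{(k)}x^k).
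\]
The generating function of the system is
\[
G(\balp)=\sum_{|\bx|\le X}e(\balp\cdot\bPhi(\bx))=\prod_{j=1}^sg(\bgam_j),
\qquad\text{where}\quad \gamma_j^{(l)}=\sum_{i=1}^{r_l}c_{i,j}^{(l)}\alpha_i^{(l)}.
\]
Thus $N(X)=\oint G\d\balp$ and $I(X)=\oint|G|^2\d\balp$.

A non-singular square integer matrix induces a surjective endomorphism of the torus, and so preserves Haar measure. Hence any $r_l$ of $\gamma_1^{(l)},\ldots,\gamma_s^{(l)}$, regarded as functions of $\balp^{(l)}\in(\R/\Z)^{r_l}$, are independent random variables, uniformly distributed modulo $1$. We exploit this through a familiar form of H\"older's inequality (compare Finner \cite{Fin1992}).

\begin{lemma}\label{L2.1}
Let $1\le d\le s$, and let $\phi_1,\ldots,\phi_s$ be bounded non-negative random variables, any $d$ of which are independent. Then
\[
\int\prod_{j=1}^s\phi_j^{d/s}\le\prod_{j=1}^s\Bigl(\int\phi_j\Bigr)^{d/s}.
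\]
\end{lemma}

\begin{proof}
With indices read modulo $s$, the integrand is $\prod_{h=1}^s(\phi_{h+1}\cdots\phi_{h+d})^{1/s}$. Apply H\"older's inequality, and factorise each of the $s$ integrals by independence.
\end{proof}

Next we compare $g$ with a sum that has a linear term. Write
\[
P(x)=\beta_1x+\ldots+\beta_kx^k,\qquad f(\bbet)=\sum_{|x|\le2X}e(P(x)).
\]
We use the Dirichlet kernel and a sum of Fej\'er kernels, namely
\[
D(\lambda)=\sum_{|x|\le X}e(\lambda x),\qquad
W(\lambda)=\sum_H\frac1H\Bigl|\sum_{h=1}^He(h\lambda)\Bigr|^2,
\]
where $H$ runs over the powers of $2$ with $1\le H\le X$. By keeping only the largest $H\le\min\{X,(2\|\lambda\|)^{-1}\}$, one sees that $|D(\lambda)|\ll W(\lambda)$. Also, $W$ is a trigonometric polynomial of degree at most $X$, with coefficients $w_h\ll\log X$. Define the non-negative function
\begin{equation}\label{2.1}
\Psi(\bbet)=\frac1X\sum_{|z|\le X}W(P'(z))=\frac1X\sum_{|z|\le X}\sum_{|h|\le X}w_he(hP'(z)).
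\end{equation}
A prime on a differential will mean that the leading coefficient is held fixed, so that ${\rm d}\bbet'={\rm d}\beta_1\cdots{\rm d}\beta_{k-1}$ and ${\rm d}\bgam'={\rm d}\gamma^{(2)}\cdots{\rm d}\gamma^{(k-1)}$.

\begin{lemma}\label{L2.2}
Let $t\ge1$ be real. Uniformly in the common value $\gamma^{(k)}=\beta_k$, one has
\[
\oint|g(\bgam)|^{2t}\d\bgam'\ll X^\eps\oint|f(\bbet)|^{2t}\Psi(\bbet)\d\bbet'.
\]
\end{lemma}

\begin{proof}
Fix an integer $z$ with $|z|\le X$. By orthogonality,
\[
g(\bgam)=\oint D(\lambda)\sum_{|x+z|\le2X}e(\lambda x+\gamma^{(2)}x^2+\ldots+\gamma^{(k)}x^k)\d\lambda.
\]
Define $\bbet$ by requiring the polynomial in the exponential to be $P(x+z)-P(z)$. Then $\beta_k=\gamma^{(k)}$ and $\lambda=P'(z)$, and the sum has modulus $|f(\bbet)|$. Since $\oint W\d\lambda\ll\log X$, H\"older's inequality gives
\[
|g(\bgam)|^{2t}\ll X^\eps\oint|f(\bbet)|^{2t}W(P'(z))\d\lambda.
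\]
The map $(\lambda,\bgam')\mapsto\bbet'$ is given by a unitriangular integer matrix and a translation, so it preserves measure on $(\R/\Z)^{k-1}$. Integrate over $\bgam'$, change variables to $\bbet'$, and average over $z$.
\end{proof}

Completion of a translated sum is used in \cite[\S2]{Woo2012b}. For integral $t$, and after integration over the leading coefficient, inequalities of the above shape are obtained by counting solutions in \cite[Lemma 3.1]{BW} and, with a Fej\'er weight, in \cite[Lemma 3.1]{Woo2026a}.

\section{The critical mean value}\label{S3}
All of our theorems will be deduced from the estimate
\begin{equation}\label{3.1}
\oint|G(\balp)|^{2K/s}\d\balp\ll X^{K+\eps}.
\end{equation}
We begin with a single sum. The three mean values to which it is reduced are those that appear in \cite[Lemma 3.2]{BW}.

\begin{lemma}\label{L3.1}
Let $(k,v,u)$ be admissible, and put $\sigma=\sigma_{k-1}$, $\theta=v/u$ and $t=\sigma-1+k\theta$. There is a continuous function $A\ge0$ on $\R/\Z$, with integral $O(X^\eps)$, such that
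\[
\oint|g(\bgam)|^{2t}\d\bgam'\ll X^{t+\eps}A(\gamma^{(k)})^\theta.
\]
\end{lemma}

\begin{proof}
Take
\[
A(\beta_k)=X^{-\sigma-k}\oint|f(\bbet)|^{2\sigma+2k}\d\bbet'.
\]
As $\sigma+k=\sigma_k$, its integral is $O(X^\eps)$ by \eqref{1.4}. Let $m$ be as in \eqref{1.5}. By \eqref{2.1} and orthogonality, the integral $\oint|f|^{2\sigma-2m}\Psi^m\d\bbet'$ is a sum over solutions of \eqref{1.3} with $l=k-1$. Their variables have modulus at most $2X$, and each solution has weight $O(X^{\eps-m})$. The same is true with $0$ in place of $m$. Hence \eqref{1.5} and \eqref{1.4} give
\[
\oint|f|^{2\sigma-2m}\Psi^m\d\bbet'\ll X^{\sigma-m+\eps},\qquad
\oint|f|^{2\sigma}\d\bbet'\ll X^{\sigma+\eps},
\]
uniformly in $\beta_k$. Now
\[
|f|^{2t}\Psi=\bigl(|f|^{2\sigma-2m}\Psi^m\bigr)^{1/m}\bigl(|f|^{2\sigma}\bigr)^{1-1/m-\theta}\bigl(|f|^{2\sigma+2k}\bigr)^\theta,
\]
and the three outer exponents are non-negative with sum $1$. The result follows from Lemma \ref{L2.2} and H\"older's inequality, because
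\[
(\sigma-m)/m+\sigma(1-1/m-\theta)+(\sigma+k)\theta=t.\qedhere
\]
\end{proof}

\begin{lemma}\label{L3.2}
The estimate \eqref{3.1} holds in the situation of Theorem \ref{T1.2}.
\end{lemma}

\begin{proof}
In the notation of Lemma \ref{L3.1} we have $K=tu$. Fix $\balp^{(k)}$. As functions of the remaining variables, any $u$ of the $|g(\bgam_j)|^{2t}$ are independent. Lemma \ref{L2.1} with $d=u$, followed by Lemma \ref{L3.1}, shows that
\[
\oint|G(\balp)|^{2K/s}\d\balp^{(2)}\cdots\d\balp^{(k-1)}\ll X^{K+\eps}\prod_{j=1}^sA(\gamma_j^{(k)})^{v/s}.
\]
If $v=0$ we are done. Otherwise, Lemma \ref{L2.1} with $d=v$ shows that the integral of the last product over $\balp^{(k)}$ is $O(X^\eps)$.
\end{proof}

The next lemma is not needed for Theorem \ref{T1.1}. Its proof is the superposition argument of Brandes and Parsell \cite[Theorem 2.1]{BP2017}, also used in \cite[Lemma 2.3]{BW}.

\begin{lemma}\label{L3.3}
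The estimate \eqref{3.1} holds in the situation of Theorem \ref{T1.3}.
\end{lemma}

\begin{proof}
If $u_0>0$, append the triple $(3,0,u_0)$ to the given list. It is admissible by \eqref{1.6}. Divide $\{1,\ldots,r_2\}$ into consecutive intervals $\calB_1,\calB_2,\ldots$, one for each triple, with $\card\calB_j=u_j$. Put $K_j=(\sigma_{k_j-1}-1)u_j+k_jv_j$, and set $t_i=K_j/u_j$ for $i\in\calB_j$. The $t_i$ are integers with sum $\sum_jK_j=K$. With indices read modulo $s$, we have
\[
|G(\balp)|^{2K/s}=\prod_{h=1}^s\Bigl(\prod_{i=1}^{r_2}|g(\bgam_{i+h})|^{2t_i}\Bigr)^{1/s}.
\]
By H\"older's inequality and a renumbering of the columns, it therefore suffices to bound the number $T$ of solutions, in integers of modulus at most $X$, of
\begin{equation}\label{3.2}
\sum_{i=1}^{r_2}c_{a,i}^{(l)}\sum_{b=1}^{t_i}(x_{i,b}^l-y_{i,b}^l)=0\qquad(1\le a\le r_l,\ 2\le l\le k).
\end{equation}
Row operations preserve high non-singularity, so we may suppose that $c_{a,i}^{(l)}=0$ for $i<a$. The diagonal entries are then non-zero.

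Let $T_j$ count the solutions of the system obtained from \eqref{3.2} by restricting both $a$ and $i$ to $\calB_j$. Choose the variables in \eqref{3.2} one interval at a time, from the last to the first. Those belonging to $\calB_j$ must satisfy this restricted system with prescribed right hand sides. The number of choices is a Fourier coefficient of a non-negative function with mean $T_j$, and hence $T\le\prod_jT_j$.

The restricted system has $u_j$ equations of each degree $2\le l<k_j$, whose matrices are triangular and non-singular. It has $v_j$ equations of degree $k_j$, and none of higher degree. When $v_j\ge1$, each maximal minor in degree $k_j$, multiplied by the diagonal entries preceding $\calB_j$, is a maximal minor of $C^{(k_j)}$, and so is non-zero. Thus Lemma \ref{L3.2} applies with $s=u_j$, and states precisely that $T_j\ll X^{K_j+\eps}$. It follows that $T\ll X^{K+\eps}$.
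\end{proof}

\begin{proof}[Proof of Theorems \ref{T1.2} and \ref{T1.3}]
If $s\le K$, then \eqref{3.1} and H\"older's inequality give $I(X)\ll(X^{K+\eps})^{s/K}\ll X^{s+\eps}$. If $s>K$, then \eqref{3.1} and the trivial bound $G\ll X^s$ give $I(X)\ll X^{2s-2K}X^{K+\eps}$.
\end{proof}

Corollary \ref{C1.4} follows from Theorem \ref{T1.2} and \eqref{1.6}.

\section{The application of the circle method}\label{S4}
We turn to Theorem \ref{T1.5}. From here on we use only that $s>2K$, that the matrices are highly non-singular, and that \eqref{3.1} holds.

Put $Q=X^{1/(2r+4)}$. For $1\le R\le2Q$, let $\frM(R)$ consist of the points $\balp\in(\R/\Z)^r$ of the form
\begin{equation}\label{4.1}
\alpha_i^{(l)}=a_i^{(l)}/q+\lambda_i^{(l)}X^{-l},\qquad 1\le a_i^{(l)}\le q\le R,\quad \gcd(q,\ba)=1,\quad|\blam|\le R.
\end{equation}
Since $X$ is large, this representation is unique. Let $\frm$ be the complement of $\frM(Q)$. Define
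\[
S(q,\ba)=q^{-s}\sum_{\bx\bmod q}e(\ba\cdot\bPhi(\bx)/q),\qquad
V(\blam)=\int_{[-1,1]^s}e(\blam\cdot\bPhi(\bxi))\d\bxi,
\]
and
\[
\frS(R)=\sum_{q\le R}\ \sum_{\substack{\ba\bmod q\\ \gcd(q,\ba)=1}}S(q,\ba),\qquad
\frJ(R)=\int_{|\blam|\le R}V(\blam)\d\blam.
\]
Let $\frS^*(R)$ and $\frJ^*(R)$ be the same expressions with $|S|$ and $|V|$ in place of $S$ and $V$. None of these functions of $R$ depends on $X$.

\begin{lemma}\label{L4.1}
For $1\le R\le2Q$ one has
\begin{align*}
X^{K-s}\int_{\frM(R)}G(\balp)\d\balp&=\frS(R)\frJ(R)+O(Q^{-1}),\\
X^{K-s}\int_{\frM(R)}|G(\balp)|\d\balp&=\frS^*(R)\frJ^*(R)+O(Q^{-1}).
\end{align*}
\end{lemma}

\begin{proof}
For $\balp$ as in \eqref{4.1}, split the sum $G(\balp)$ into residue classes modulo $q$, and compare the sum over each class with an integral. The phase $\blam\cdot\bPhi(\bx/X)$ has gradient $O(Q/X)$, so
\[
G(\balp)=X^sS(q,\ba)V(\blam)+O(X^{s-1}Q^2).
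\]
The same relation holds between the absolute values. Both claims follow on integrating, since ${\rm d}\balp=X^{-K}{\rm d}\blam$, the set $\frM(R)$ has measure $O(Q^{2r+1}X^{-K})$, and $Q^{2r+3}/X=Q^{-1}$.
\end{proof}

We need Weyl's inequality in the following qualitative form (see \cite[Theorem 5.1]{Bak1986} or \cite[Theorem 1.6]{Woo2012a}). For each $\eta>0$ there is a $\tau>0$ such that, if $X$ is large and
\[
\Bigl|\sum_{1\le x\le X}e(\beta_1x+\ldots+\beta_kx^k)\Bigr|\ge X^{1-2\tau},
\]
then some positive integer $q\le X^\eta$ satisfies $\|q\beta_l\|\le X^{\eta-l}$ for $1\le l\le k$.

\begin{lemma}\label{L4.2}
For some $\omega\in(0,1)$ one has $\int_\frm|G(\balp)|\d\balp\ll X^{s-K}Q^{-\omega}$.
\end{lemma}

\begin{proof}
Fix $\eta>0$ with $s\eta<1/(2r+4)$, take $\tau$ as above, and suppose that $|G(\balp)|\ge X^{s-\tau}$. Then $|g(\bgam_j)|\gg X^{1-\tau}$ for every $j$. Applying Weyl's inequality to the positive or the negative half of this sum, we obtain $q_j\le X^\eta$ with $\|q_j\gamma_j^{(l)}\|\le X^{\eta-l}$ for all $l$.

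By Cramer's rule there is a fixed positive integer $\Delta$ such that each $\Delta\alpha_i^{(l)}$ is a fixed integral linear combination of the $\gamma_j^{(l)}$. Thus $q=\Delta q_1\cdots q_s$ satisfies $q\ll X^{s\eta}$ and $\|q\alpha_i^{(l)}\|\ll X^{s\eta-l}$, whence $\balp\in\frM(Q)$. So $|G|<X^{s-\tau}$ on $\frm$, and \eqref{3.1} gives
\[
\int_\frm|G(\balp)|\d\balp\ll X^{(s-\tau)(1-2K/s)}X^{K+\eps}=X^{s-K-\tau(1-2K/s)+\eps}.
\]
This suffices, as $s>2K$.
\end{proof}

\section{The singular series and the singular integral}\label{S5}
Brandes and Wooley \cite[Lemma 6.2]{BW}, adapting an idea of Heath-Brown and Skorobogatov \cite{HBS2002}, control the singular integral by means of a global mean value. When the idea is applied to the minor arc bound instead, it handles the series and the integral at once.

\begin{lemma}\label{L5.1}
The series $\frS=\lim\frS(R)$ and the integral $\frJ=\lim\frJ(R)$ converge absolutely, and
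\[
\frS(Q)=\frS+O(Q^{-\omega}),\qquad \frJ(Q)=\frJ+O(Q^{-\omega}).
\]
\end{lemma}

\begin{proof}
The set $\frM(2Q)\setminus\frM(Q)$ lies in $\frm$, so Lemmata \ref{L4.1} and \ref{L4.2} give
\[
\frS^*(2Q)\frJ^*(2Q)-\frS^*(Q)\frJ^*(Q)\ll Q^{-\omega}.
\]
Since $\frS^*$ and $\frJ^*$ are non-decreasing, the left hand side is at least
\[
\bigl(\frS^*(2Q)-\frS^*(Q)\bigr)\frJ^*(1)+\frS^*(1)\bigl(\frJ^*(2Q)-\frJ^*(Q)\bigr).
\]
Here $\frS^*(1)=1$, and $\frJ^*(1)>0$ because $V$ is continuous and $V(\mathbf 0)=2^s$. Both differences are therefore $O(Q^{-\omega})$. As $X$ is arbitrary, this holds for every large $Q$, and the lemma follows by dyadic summation.
\end{proof}

The last step is the usual interpretation of $\frS$ and $\frJ$ as densities (for the real density, compare Schmidt \cite{Sch1982}).

\begin{lemma}\label{L5.2}
Both $\frS$ and $\frJ$ are non-negative. They are positive if $\bPhi$ has a non-singular zero over $\R$ and over every $\Q_p$.
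\end{lemma}

\begin{proof}
The image under $\bPhi$ of Lebesgue measure on $[-1,1]^s$ has the integrable Fourier transform $V$. It therefore has a continuous density, whose value at the origin is
\[
\frJ=\lim_{\rho\to0+}(2\rho)^{-r}\vol\{\bxi\in[-1,1]^s:|\bPhi(\bxi)|\le\rho\}\ge0.
\]
By homogeneity, a non-singular real zero can be scaled into $(-1,1)^s$. Near it the $r$ forms are part of a system of local coordinates, so the volume is $\gg\rho^r$ and $\frJ>0$.

By the Chinese remainder theorem, the inner sum in the definition of $\frS(R)$ is multiplicative in $q$. Absolute convergence gives $\frS=\prod_p\chi_p$ with $\sum_p|\chi_p-1|<\infty$, where by orthogonality
\[
\chi_p=\lim_{h\to\infty}p^{h(r-s)}\card\{\bx\bmod p^h:\bPhi(\bx)\equiv\mathbf 0\ ({\rm mod}\ p^h)\}\ge0.
\]
A non-singular $p$-adic zero can be scaled into $\Z_p^s$, and Hensel's lemma then supplies $\gg_p p^{h(s-r)}$ solutions modulo $p^h$. If such a zero exists for each $p$, then every $\chi_p$ is positive, and hence so is $\frS$.
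\end{proof}

Lemmata \ref{L4.1}, \ref{L4.2} and \ref{L5.1} now give
\[
N(X)=X^{s-K}\bigl(\frS(Q)\frJ(Q)+O(Q^{-\omega})\bigr)=\frS\frJ X^{s-K}+O(X^{s-K}Q^{-\omega}).
\]
Together with Lemma \ref{L5.2}, this proves Theorem \ref{T1.5} with $\calC=\frS\frJ$ and $\delta=\omega/(2r+4)$. Theorem \ref{T1.1} follows by \eqref{1.6}.

\begin{thebibliography}{99}

\bibitem{Bak1986}
R. C. Baker, \emph{Diophantine inequalities}, London Math. Soc. Monographs (N.S.), vol.~1, Oxford University Press, 1986.

\bibitem{BDG2016}
J. Bourgain, C. Demeter and L. Guth, \emph{Proof of the main conjecture in Vinogradov's mean value theorem for degrees higher than three}, Ann. of Math. (2) \textbf{184} (2016), 633--682.

\bibitem{BP2017}
J. Brandes and S. T. Parsell, \emph{Simultaneous additive equations: repeated and differing degrees}, Canad. J. Math. \textbf{69} (2017), 258--283.

\bibitem{BW2017}
J. Brandes and T. D. Wooley, \emph{Vinogradov systems with a slice off}, Mathematika \textbf{63} (2017), 797--817.

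\bibitem{BW}
J. Brandes and T. D. Wooley, \emph{Optimal mean value estimates beyond Vinogradov's mean value theorem}, arXiv:1901.03153.

\bibitem{Coo1971}
R. J. Cook, \emph{Simultaneous quadratic equations}, J. London Math. Soc. (2) \textbf{4} (1971), 319--326.

\bibitem{Fin1992}
H. Finner, \emph{A generalization of H\"older's inequality and some probability inequalities}, Ann. Probab. \textbf{20} (1992), 1893--1901.

\bibitem{GZK2020}
S. Guo and P. Zorin-Kranich, \emph{Decoupling for moment manifolds associated to Arkhipov--Chubarikov--Karatsuba systems}, Adv. Math. \textbf{360} (2020), 106889.

\bibitem{HBS2002}
D. R. Heath-Brown and A. N. Skorobogatov, \emph{Rational solutions of certain equations involving norms}, Acta Math. \textbf{189} (2002), 161--177.

\bibitem{Sch1982}
W. M. Schmidt, \emph{Simultaneous rational zeros of quadratic forms}, Seminar on Number Theory, Paris 1980--81, Progr. Math., vol.~22, Birkh\"auser, 1982, pp.~281--307.

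\bibitem{Woo2012a}
T. D. Wooley, \emph{Vinogradov's mean value theorem via efficient congruencing}, Ann. of Math. (2) \textbf{175} (2012), 1575--1627.

\bibitem{Woo2012b}
T. D. Wooley, \emph{The asymptotic formula in Waring's problem}, Int. Math. Res. Not. (2012), no.~7, 1485--1504.

\bibitem{Woo2015}
T. D. Wooley, \emph{Rational solutions of pairs of diagonal equations, one cubic and one quadratic}, Proc. London Math. Soc. (3) \textbf{110} (2015), 325--356.

\bibitem{Woo2016}
T. D. Wooley, \emph{The cubic case of the main conjecture in Vinogradov's mean value theorem}, Adv. Math. \textbf{294} (2016), 532--561.

\bibitem{Woo2019}
T. D. Wooley, \emph{Nested efficient congruencing and relatives of Vinogradov's mean value theorem}, Proc. London Math. Soc. (3) \textbf{118} (2019), 942--1016.

\bibitem{Woo2026a}
T. D. Wooley, \emph{The main conjecture for a Vinogradov subsystem}, arXiv:2610.05515.

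\bibitem{Woo2026b}
T. D. Wooley, \emph{Efficient congruencing in $\Z[t]$ modulo $t^2$}, arXiv:2611.03487.

\end{thebibliography}
\end{document}
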